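\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{propn}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator\Fix{Fix}
\DeclareMathOperator\Bim{Bim}
\DeclareMathOperator\Ker{Ker}
\newcommand{\VN}{\mathrm{VN}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\QG}{\mathbb{G}}
\newcommand{\hQG}{\widehat{\QG}}
\newcommand{\bn}{\mathbb{N}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\wot}{\mathbin{\overline\otimes}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
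\newcommand{\sC}{\mathsf{C}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title[Generalised Poisson boundaries and the approximation property]
{Generalised Poisson boundaries as crossed products: power bounded
quantum measures and the approximation property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
For every power bounded measure on a locally compact quantum group, the
harmonic operators are shown to form the crossed product of the harmonic
functions. For contractive measures this solves a problem of Salmi and
Skalski. For a locally compact group, the same description holds for all
families of measures if and only if the group has the approximation
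property, which answers a question of Anoussis, Katavolos and Todorov.
On $\SL(6,\bz)$ it already fails for single measures of norm arbitrarily
close to one.
\end{abstract}

\maketitle

A measure $\mu$ on a locally compact (quantum) group $\QG$ defines a
convolution operator $R_\mu$ on $L^\infty(\QG)$ and its extension
$\Theta_\mu$ to $B(L^2(\QG))$. For a probability measure both fixed point
spaces carry von Neumann algebra structures, and the larger one is the
crossed product of the smaller one by $\QG$. This was proved by Izumi
\cite{Izu} for discrete groups, by Jaworski and Neufang \cite{JN} for
locally compact groups, and by Kalantar, Neufang and Ruan \cite{KNR} for
quantum groups. Salmi and Skalski \cite{SS} considered contractive
measures, for which the fixed point spaces are W*-ternary rings of
operators (W*-TROs). They obtained the crossed product description for
classical groups. The quantum case was left open there, because the
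natural candidate for the action of $\QG$ was not known to be
non-degenerate. The main content of all these theorems is the equality
\begin{equation}\tag{$*$}\label{star}
\Fix\Theta_\mu=\Bim(\Fix R_\mu),
\end{equation}
where $\Bim(X)$ is the weak$^*$-closed linear span of $L^\infty(\hQG)X$.
This equality makes sense without any assumption on $\mu$.

Anoussis, Katavolos and Todorov \cite{AKT} asked whether, on every locally
compact group $G$, the analogue of \eqref{star} holds for joint fixed
points of an arbitrary family of measures, or equivalently for an
arbitrary closed left ideal of $L^1(G)$. They proved it for abelian,
compact and weakly amenable discrete groups. Crann and Neufang \cite{CN}
extended this to groups with the approximation property (AP) of Haagerup
and Kraus \cite{HK}, and discrete quantum groups with the AP were treated
in \cite{CKN}. Andreou \cite{An2} showed that $G$ has the AP precisely when
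its Fubini and spatial crossed products agree for all actions on dual
operator spaces. Crann, De Ro and Krajczok \cite{CDK} recently proved the
same for locally compact quantum groups. These converse statements
quantify over all dual operator spaces, so they do not decide the question
of \cite{AKT}, which concerns only subspaces of $L^\infty(G)$.

Here we first prove \eqref{star} for every locally compact quantum group
and every \emph{power bounded} $\mu$, with no approximation property
assumed (Theorem \ref{powerbounded}). We also show that non-degeneracy of
actions on W*-TROs is automatic, so that the main theorem of \cite{SS}
holds for all locally compact quantum groups (Corollary \ref{TROcor}).
We then settle the question of \cite{AKT} for every locally compact group:
the answer is positive \emph{if and only if} the group has the AP
(Theorem \ref{main}). If $G$ lacks the AP and $\eps>0$, then \eqref{star}
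fails for a single measure of norm at most $1+\eps$ on the product of $G$
with the integer Heisenberg group. Thus the norm bound in the theorem of
Salmi and Skalski cannot be raised, even for discrete groups. We do not
know whether a single such measure can always be found on $G$ itself.

The positive result rests on lifting a non-normal projection to a normal
map defined on a larger von Neumann algebra; normal equivariant
projections were used for the same purpose in \cite[Section 3]{An1}. The
counterexamples come from a factorisation theorem. Its proof follows the
iteration scheme of S.\,Brown \cite{Bro}, and chooses generic group
elements in a way similar to \cite{FHTV}. The idea of extracting
multipliers from approximating maps goes back to Haagerup, see \cite{HK}.

The paper is organised as follows. Section 1 collects notation and the
facts we quote about quantum groups. Section 2 deals with power bounded
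measures and W*-TROs. Section 3, which is independent of Section 2,
contains the factorisation theorem, and in Section 4 we use it to
characterise the AP.

Scalar products are linear in the second variable. No countability
assumptions are made on the groups. Results of \cite{SS} are numbered as in
the arXiv version of December 2015.

\section{Convolution operators and crossed products}

Let $\QG$ be a locally compact quantum group \cite{KV}, and write
$\sN=L^\infty(\QG)$, $\wh\sN=L^\infty(\hQG)$, $\sB=B(L^2(\QG))$ and
$\sK=K(L^2(\QG))$. The multiplicative unitaries $W\in\sN\wot\wh\sN$ and
$V\in\wh\sN'\wot\sN$ satisfy
\[
\Delta(x)=W^*(1\ot x)W=V(x\ot1)V^*,\quad
(\Delta\ot\id)(W)=W_{13}W_{23},\quad (\id\ot\Delta)(V)=V_{12}V_{13}.
\]
The slices $(\omega\ot\id)(W)$ form a dense subspace of the C*-algebra
$C_0(\hQG)$, which is weak$^*$-dense in $\wh\sN$, and $W$ is a multiplier of
$\sK\ot C_0(\hQG)$. We put $\wt\Delta(T)=V(T\ot1)V^*$ for $T\in\sB$.

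For $\mu\in M^u(\QG)=C_0^u(\QG)^*$ let $R_\mu:\sN\to\sN$ be the right
convolution operator. By \cite{JNR} it extends to a normal
$\wh\sN$-bimodule map $\Theta_\mu:\sB\to\sB$ such that
$\|\Theta_\mu\|_{cb}\le\|\mu\|$,
$\Theta_{\mu\star\nu}=\Theta_\mu\Theta_\nu$ and
\begin{equation}\label{intertwine}
\wt\Delta\circ\Theta_\mu=(\id\ot R_\mu)\circ\wt\Delta.
\end{equation}
We call $\mu$ \emph{power bounded} if $\sup_n\|\mu^{\star n}\|<\infty$.

An action of $\QG$ on a von Neumann algebra $\sM$ is an injective normal
unital $^*$-homomorphism $\alpha:\sM\to\sN\wot\sM$ satisfying the
\emph{action equation} $(\id\ot\alpha)\alpha=(\Delta\ot\id)\alpha$. We
need two facts about actions. First, by \cite[Proposition 2.9]{KS},
\begin{equation}\label{podles}
\text{the linear span of }\alpha(\sM)(\sN\ot1)
\text{ is weak$^*$-dense in }\sN\wot\sM.
\end{equation}
Second, the crossed product, i.e.\ the weak$^*$-closed linear span of
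$(\wh\sN\ot1)\alpha(\sM)$, is given by
\begin{equation}\label{enock}
\QG\ltimes_\alpha\sM=
\{z\in\sB\wot\sM:(\id\ot\alpha)(z)=V_{12}z_{13}V_{12}^*\};
\end{equation}
see \cite[Theorem 11.6]{Eno} and \cite[Theorem 2.3]{KNR}.

Let $\sR,\sM_1,\sM_2$ be von Neumann algebras and let
$\varphi:\sM_1\to\sM_2$ be completely bounded, but not necessarily normal.
There is a unique map $\id\ot\varphi:\sR\wot\sM_1\to\sR\wot\sM_2$ with
$(\omega\ot\id)(\id\ot\varphi)=\varphi\circ(\omega\ot\id)$ for all
$\omega\in\sR_*$, see \cite{Ham}. It is a completely bounded
$\sR$-bimodule map and commutes with normal completely bounded maps
applied to the first leg. It is normal, or unital and completely positive,
whenever $\varphi$ is.

For a classical locally compact group $G$ we denote by $\lambda$ and $\rho$
the left and right regular representations, and put
$\theta_a(T)=\rho_aT\rho_a^*$. Then $\wh\sN=\VN(G)=\lambda(G)''$ and
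\[
\Theta_\mu(T)=\int_G\theta_a(T)\,d\mu(a),\qquad
(R_\mu\phi)(s)=\int_G\phi(sa)\,d\mu(a),\qquad\mu\in M(G).
\]
If $X\subset L^\infty(G)$ is invariant under left translations, then
$\Bim(X)$ is the $\VN(G)$-bimodule generated by $X$, and is the
weak$^*$-closed span of the operators $\lambda_g\phi$, $g\in G$,
$\phi\in X$. For a closed left ideal $J\subset L^1(G)$ put
$\Ker\Theta(J)=\bigcap_{f\in J}\Ker\Theta_f$. This is the space
$(\mathrm{Ran}\,J)^\perp$ of \cite{AKT}. It contains $\Bim(J^\perp)$ and its
intersection with $L^\infty(G)$ is $J^\perp$ \cite[Section 3]{AKT}.

\section{Power bounded quantum measures and generalised Poisson boundaries}

In this section $\QG$ is an arbitrary locally compact quantum group. The
ergodic projection onto $\Fix\Theta_\mu$ is usually not normal. The first
lemma moves its discontinuity into a map which does no harm.

\begin{lem}\label{dilation}
Let $P:\sB\to\sB$ be a completely bounded $\wh\sN$-bimodule map and let
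$X\subset\sN$ be a weak$^*$-closed subspace containing $P(\sN)$. Then there
exist an action $\alpha$ of $\QG$ on a von Neumann algebra $\sM$, a unital
completely positive map $j:\sN\to\sM$ and a normal completely bounded map
$q:\sM\to X$ such that
\[
q\circ j=P|_\sN,\qquad \alpha\circ j=(\id\ot j)\circ\Delta,\qquad
(\id\ot q)\circ\alpha=\Delta\circ q.
\]
\end{lem}

\begin{proof}
Regard $\sB$ as a C*-subalgebra of $\sB^{**}$. Let $(e_i)$ be an increasing
approximate unit of $C_0(\hQG)$ and let $p\in\sB^{**}$ be its weak$^*$
limit, a projection with $pb=bp=b$ for $b\in C_0(\hQG)$. Put
$\sR=p\sB^{**}p$ and define $j:\sB\to\sR$ by $j(T)=pTp$. Let
$q:\sB^{**}\to\sB$ be the normal extension of $P$. Both $j$ and $q$ are
$C_0(\hQG)$-bimodule maps. As $e_i\to1$ in the weak$^*$ topology of $\sB$,
we have $q(pm)=\lim_ie_iq(m)=q(m)$, and similarly $q(mp)=q(m)$. Hence
$q\circ j=P$.

Let $\sC=\sK\ot C_0(\hQG)$. The map $\id\ot j:\sB\wot\sB\to\sB\wot\sR$
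restricts to a non-degenerate representation $\pi$ of $\sC$, and is a
$\sC$-bimodule map with respect to $\pi$. The element
$U=(\id\ot j)(W)\in\sN\wot\sR$ therefore satisfies $U\pi(c)=\pi(Wc)$ for
$c\in\sC$. So $U$ is the image of the unitary multiplier $W$ under $\pi$,
and is unitary. Consequently $W$ belongs to the multiplicative domain of
$\id\ot j$. This gives $(\Delta\ot\id)(U)=U_{13}U_{23}$, so that
$\alpha(m)=U^*(1\ot m)U$ defines an action of $\QG$ on $\sR$. It also gives
$\alpha(j(x))=(\id\ot j)\Delta(x)$ for $x\in\sN$. For $c,c'\in\sC$ and
$m\in\sR$ the bimodule property of $q$ yields
\[
c\,(\id\ot q)(\alpha(m))\,c'
=(\id\ot q)\bigl(\pi(cW^*)(1\ot m)\pi(Wc')\bigr)
=c\,W^*(1\ot q(m))W\,c'.
\]
Thus $(\id\ot q)\alpha(m)=W^*(1\ot q(m))W$.

Let $\sM\subset\sR$ be the von Neumann algebra generated by $j(\sN)$. It
remains to prove that $\alpha$ restricts to $\sM$ and that
$q(\sM)\subset X$. Consider the unital C*-algebra
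$\sA=\{x\in\sN:xp=px\}$, on which $j$ is multiplicative. We claim that it
contains $y=(\omega\ot\id)\Delta(x)$ for all $x\in\sN$ and
$\omega\in\sB_*$. By density we may assume that
$\omega=\omega_0(\,\cdot\,k)$ with $k\in\sK$. For $b\in C_0(\hQG)$ we have
\[
yb=(\omega_0\ot\id)\bigl(W^*(1\ot x)W(k\ot b)\bigr).
\]
Since $W(k\ot b)\in\sC$, this is a norm limit of sums of elements
$(\omega_0\ot\id)(W^*(k'\ot1))\,xb'$, and these lie in $C_0(\hQG)\sB$.
Hence $pyb=yb$, and so $pyp=yp$. The same applies to $y^*$, and the claim
follows.

Let $\sM_0\subset\sM$ be the weak$^*$ closure of $j(\sA)$. By the claim,
all slices $(\omega\ot\id)\alpha(j(x))$ belong to the von Neumann algebra
$\sM_0$, so $\alpha(j(\sN))\subset\sN\wot\sM_0$. Therefore
$\alpha(\sM)\subset\sN\wot\sM_0$. In particular $\alpha$ restricts to an
action on $\sM$, and \eqref{podles} forces $\sM=\sM_0$. As $q$ is normal
and $q(j(\sA))=P(\sA)\subset X$, we conclude that $q(\sM)\subset X$.
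\end{proof}

\begin{theorem}\label{powerbounded}
Let $\QG$ be a locally compact quantum group and let $\mu\in M^u(\QG)$ be
power bounded. Then $\Fix\Theta_\mu=\Bim(\Fix R_\mu)$.
\end{theorem}

\begin{proof}
The inclusion `$\supset$' holds because $\Theta_\mu$ is a normal
$\wh\sN$-bimodule map extending $R_\mu$. For the converse put
$X=\Fix R_\mu$, and let $P$ be the pointwise weak$^*$ limit of the maps
$\frac1n\sum_{k<n}\Theta_\mu^k$ along a free ultrafilter. It is a
completely bounded $\wh\sN$-bimodule projection onto $\Fix\Theta_\mu$, and
$P(\sN)=X$. Take $\sM,\alpha,j,q$ from Lemma \ref{dilation}.

Let $T\in\Fix\Theta_\mu$ and $z=\wt\Delta(T)\in\sB\wot\sN$. By
\eqref{intertwine} all slices $(\omega\ot\id)(z)$ belong to $X$, so
$(\id\ot P)(z)=z$. The element $z'=(\id\ot j)(z)\in\sB\wot\sM$ satisfies
\[
(\id\ot\alpha)(z')=(\id\ot\id\ot j)(\id\ot\Delta)(z)
=(\id\ot\id\ot j)(V_{12}z_{13}V_{12}^*)=V_{12}z'_{13}V_{12}^*.
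\]
By \eqref{enock}, $z'$ is in the weak$^*$-closed span of the elements
$(a\ot1)\alpha(m)$ with $a\in\wh\sN$, $m\in\sM$. The normal map $\id\ot q$
sends $z'$ to $z$, and sends $(a\ot1)\alpha(m)$ to
$(a\ot1)\Delta(q(m))=\wt\Delta(aq(m))$. Since $\wt\Delta$ is a weak$^*$
homeomorphism onto its range, $T\in\Bim(X)$.
\end{proof}

Recall from \cite[Section 3]{SS} that an action of $\QG$ on a W*-TRO $\sX$
is an injective, normal, \emph{non-degenerate} TRO morphism
$\alpha:\sX\to\sN\wot\sX$ satisfying the action equation, and that
$\QG\ltimes_\alpha\sX$ is the weak$^*$-closed span of
$(\wh\sN\ot1)\alpha(\sX)$. The next result answers the question in
\cite[Remark 3.9]{SS}. It is an operator-valued variant of
\cite[Lemma 6.4]{KV}.

\begin{propn}\label{nondeg}
Every injective normal TRO morphism $\alpha:\sX\to\sN\wot\sX$ which
satisfies the action equation is non-degenerate.
\end{propn}

\begin{proof}
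Let $\sR$ be the linking von Neumann algebra of $\sX$. By
\cite[Proposition 1.2]{SS}, $\alpha$ extends to an injective normal
$^*$-homomorphism $\beta:\sR\to\sN\wot\sR$, and $\alpha$ is non-degenerate
exactly when the projection $p=\beta(1)$ equals $1$. The map $\beta$
satisfies the action equation, because $\sX$ generates $\sR$ as a
weak$^*$-closed $^*$-algebra. Hence
\[
W_{12}^*p_{23}W_{12}=(\Delta\ot\id)(p)=(\id\ot\beta)(p)
\le(\id\ot\beta)(1)=p_{23},
\]
that is, $p_{23}W_{12}^*p_{23}=W_{12}^*p_{23}$. Slicing the first leg we get
$p(a\ot1)p=(a\ot1)p$ for all $a\in\wh\sN$. As $\wh\sN$ is self-adjoint, $p$
commutes with $\wh\sN\ot1$, so $p_{23}$ commutes with $W_{12}$. The
displayed inequality is thus an equality, and injectivity of
$\id\ot\beta$ gives $p=1$.
\end{proof}

For a contractive $\mu$, the spaces $\Fix R_\mu$ and $\Fix\Theta_\mu$ have
canonical W*-TRO structures \cite[Section 4]{SS}. Denote these W*-TROs by
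$\sX_\mu$ and $\sY_\mu$. The identity maps $\iota:\Fix R_\mu\to\sX_\mu$ and
$\kappa:\Fix\Theta_\mu\to\sY_\mu$ are completely isometric weak$^*$
homeomorphisms.

\begin{cor}\label{TROcor}
Let $\QG$ be a locally compact quantum group and let $\mu\in M^u(\QG)$ be
contractive. Then $\alpha=(\id\ot\iota)\circ\Delta\circ\iota^{-1}$ is an
action of $\QG$ on $\sX_\mu$, and
$\gamma=(\id\ot\iota)\circ\wt\Delta\circ\kappa^{-1}$ is an isomorphism of
W*-TROs
\[
\sY_\mu\cong\QG\ltimes_\alpha\sX_\mu.
\]
\end{cor}

\begin{proof}
By \cite[Propositions 3.8 and 4.5]{SS}, $\alpha$ and $\gamma$ are injective
normal TRO morphisms and $\alpha$ satisfies the action equation. So
$\alpha$ is an action by Proposition \ref{nondeg}. For $a\in\wh\sN$ and
$x\in\Fix R_\mu$ we have $\gamma(\kappa(ax))=(a\ot1)\alpha(\iota(x))$. As
$\gamma$ is normal and has weak$^*$-closed range, Theorem
\ref{powerbounded} shows that this range is $\QG\ltimes_\alpha\sX_\mu$.
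\end{proof}

\section{Factorisation in a module tensor product over a non-amenable group}

From now on $G$ is a classical locally compact group. Let $\sZ$ be the
quotient of the \emph{Banach space} projective tensor product of $\sK$ and
$\sB_*$ by the closed span of the elements
$\theta_a(E)\ot F-E\ot(F\circ\theta_a)$, where $a\in G$, $E\in\sK$ and
$F\in\sB_*$. Write $[E\ot F]$ for the class of $E\ot F$. The action
$\theta$ is pointwise norm continuous on $\sK$ and on $\sB_*$, so
\[
[\Theta_\mu(E)\ot F]=[E\ot(F\circ\Theta_\mu)],\qquad\mu\in M(G).
\]
The dual of $\sZ$ consists of the bounded maps $\Phi:\sK\to\sB$ commuting
with all $\theta_a$, with the pairing $\la\Phi,[E\ot F]\ra=F(\Phi(E))$. The
aim of this section is to show that for non-amenable $G$ every element of
$\sZ$ is an elementary tensor.

We say that $E\in\sK$ \emph{lives on} a Borel set $C\subset G$ if
$E=1_CE1_C$. Then $\theta_a(E)$ lives on $Ca^{-1}$. The norm of a sum of
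operators living on disjoint sets is the maximum of their norms. The space
$\sK_0$ of compact operators living on compact sets is dense in $\sK$.
Hence each element of $\sZ$ of norm less than $\delta^2$ can be approximated
arbitrarily well by sums
\begin{equation}\label{sums}
\sum_{j=1}^p[E_j\ot F_j],\qquad E_j\in\sK_0,\quad\|E_j\|\le\delta,\quad
\sum_{j=1}^p\|F_j\|\le\delta.
\end{equation}

Recall that $G$ is an \emph{IN group} if the identity has a compact
neighbourhood invariant under conjugation. We begin with groups which are
not of this kind.

\begin{lem}\label{vanishing}
Suppose that $G$ is not an IN group. Let $E\in\sK_0$, $S\in\sB_*$ and
$\eps>0$. Then outside any given compact set there is $a\in G$ with
$\|[\theta_a(E)\ot S]\|<\eps$.
\end{lem}

\begin{proof}
Write $|\cdot|$ for the left Haar measure. We first show that
$\inf_a|D\cap aDa^{-1}|=0$ for every compact neighbourhood $D$ of $e$.
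Suppose that the infimum is $c>0$. Then $G$ is unimodular, and the element
$\xi$ of minimal norm in the closed convex hull of
$\{1_{aDa^{-1}}:a\in G\}\subset L^2(G)$ is conjugation invariant. It is
non-zero, as $\la1_D,\xi\ra\ge c$. So $s\mapsto\la\xi,\lambda_s\xi\ra$ is a
class function in $C_0(G)$ which does not vanish at $e$, and $G$ is an IN
group, a contradiction. Note that $|D\cap aDa^{-1}|$ is bounded below when
$a$ ranges over a compact set. The infimum is therefore approached outside
every compact set.

Let $E$ live on a compact set $C$. Choose a compact neighbourhood $\Omega$
of $e$ such that $f=1_\Omega/|\Omega|$ satisfies
$\|E\|\,\|S-S\circ\Theta_f\|<\eps/2$. Then
$\|[\theta_a(E)\ot S]\|\le\eps/2+\|\Theta_f\theta_a(E)\|\,\|S\|$. By the
Cauchy--Schwarz inequality,
\[
\|\Theta_f\theta_a(E)\|\le\|E\|\,\|R_f1_{Ca^{-1}}\|_\infty
\le\frac{\|E\|}{|\Omega|}\sup_{s\in G}|\{x\in\Omega:sxa\in C\}|.
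\]
Put $D=\Omega^{-1}\Omega\cup C^{-1}C$. If $x_0$ and $x$ both belong to the
set on the right, then $x_0^{-1}x\in D\cap aDa^{-1}$. So the supremum is at
most $|D\cap aDa^{-1}|$, and the first paragraph applies.
\end{proof}

\begin{propn}\label{nonIN}
If $G$ is not an IN group, then every $z\in\sZ$ has the form $[T\ot S]$.
\end{propn}

\begin{proof}
Let $T\in\sK_0$ and $S\in\sB_*$ satisfy $\|z-[T\ot S]\|<\delta^2$. We show
that $z-[(T+T')\ot(S+S')]$ can be made arbitrarily small with
$T'\in\sK_0$, $\|T'\|\le\delta$ and $\|S'\|\le\delta$. Iterating this with
a summable sequence of numbers $\delta$ then proves the proposition.

Let $\eps>0$ and approximate $z-[T\ot S]$ within $\eps$ by a sum
\eqref{sums}. Let $k\in\bn$, and let $j(1),\dots,j(pk)$ be a list
containing each of $1,\dots,p$ exactly $k$ times. We choose
$a_1,\dots,a_{pk}\in G$ recursively, and put
\[
E_r'=\theta_{a_r}(E_{j(r)}),\quad
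F_r'=\tfrac1kF_{j(r)}\circ\theta_{a_r}^{-1},\quad
T_r=T+\sum_{l<r}E_l',\quad S_r=S+\sum_{l<r}F_l'.
\]
At step $r$ fix a compact set $C_r$ on which $T_r$ lives. By Lemma
\ref{vanishing} we can take $a_r$ such that $\|[E_r'\ot S_r]\|<\eps/(pk)$,
the operator $E_r'$ lives on a set disjoint from $C_r$, and $C_ra_r$ is
disjoint from all $C_la_l$ with $l<r$. Then $T'=\sum_rE_r'$ and
$S'=\sum_rF_r'$ have norm at most $\delta$, and
$\|T_r\|\le\max(\|T\|,\delta)$. We have
\[
[(T+T')\ot(S+S')]-[T\ot S]=
\sum_r[E_r'\ot F_r']+\sum_r[E_r'\ot S_r]+\sum_r[T_r\ot F_r'].
\]
The first sum is exactly \eqref{sums}, and the second has norm less than
$\eps$. The third equals
\[
\frac1k\sum_{j=1}^p
\Bigl[\Bigl(\sum_{r:\,j(r)=j}\theta_{a_r}^{-1}(T_r)\Bigr)\ot F_j\Bigr].
\]
The operators $\theta_{a_r}^{-1}(T_r)$ live on the disjoint sets $C_ra_r$,
so this has norm at most $\delta\max(\|T\|,\delta)/k$. It remains to take
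$k$ large.
\end{proof}

Lemma \ref{vanishing} is false for discrete groups, and we need a
substitute. Assume until further notice that there is a continuous
surjective homomorphism $\pi:G\to H$ onto a non-trivial discrete \emph{ICC}
group, i.e.\ one in which all conjugacy classes other than $\{e\}$ are
infinite.

Let $\cF$ be the algebra of finitely supported measures on $G$. For
$x\in\cF$ and $h\in H$ let $x_h$ be the restriction of $x$ to
$\pi^{-1}(h)$, and put $|x|=\max_h\|x_h\|$. We say that $x$ \emph{lives
over} $L\subset H$ if $x_h=0$ for $h\notin L$. We say that $E\in\sK$ lives
over $L$ if it lives on $\pi^{-1}(L^{-1})$. Let $\sK_1\supset\sK_0$ be the
space of compact operators living over finite sets, and write $|E|=\|E\|$.
Both $\cF$ and $\sK_1$ are left $\cF$-modules, with $x\cdot y=x*y$ and
$x\cdot y=\Theta_x(y)$ respectively. We shall use only the following two
properties, common to both modules:
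\begin{itemize}
\item if $y$ lives over $L$, then $x_h\cdot y$ lives over $hL$ and
$|x_h\cdot y|\le|x|\,|y|$;
\item the norm $|\cdot|$ of a sum of elements living over disjoint sets is
the maximum of their norms.
\end{itemize}
Call $u\in\cF$ a \emph{pattern} if $u_e=\delta_e$ and $|u|=1$.

\begin{lem}\label{one}
Let $u$ be a pattern living over a finite set $L$, and let $k\in\bn$. There
exist a probability measure $w\in\cF$ and an element $c\in\cF$ such that,
for all $x\in\cF$ and $y\in\cF\cup\sK_1$ living over $L$,
\begin{enumerate}
\item[(a)] $(x*c)\cdot y$ lives over a set disjoint from $L$, and
$|(x*c)\cdot y|\le|x|\,|y|$;
\item[(b)] $|w\cdot y|\le|y|/k$;
\item[(c)] $|(w*u*c)\cdot y-y|\le3|y|/k$.
\end{enumerate}
\end{lem}

\begin{proof}
We choose $\beta_1,\dots,\beta_k\in H$ recursively. Let $L_l$ be the finite
set of products of at most seven elements of
$L\cup L^{-1}\cup\{\beta_j^{\pm1}:j<l\}$. We require that
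\begin{equation}\label{generic}
\beta_l\notin L_l,\qquad
\beta_lg\beta_l^{-1}\notin L_l\quad\text{for all }g\in L_l\setminus\{e\}.
\end{equation}
The excluded elements form a finite union of cosets of the trivial
subgroup and of centralisers of non-trivial elements. All these subgroups
have infinite index, so by B.\,H.\,Neumann's lemma \cite{Neu} the cosets do
not cover $H$. Pick $b_l\in\pi^{-1}(\beta_l)$, and put
$w=\frac1k\sum_l\delta_{b_l}$ and $c=\sum_l\delta_{b_l^{-1}}$. Below
$h,h',s,s'$ denote elements of $L$.

By \eqref{generic} the sets $\beta_lL$ are pairwise disjoint, which gives
(b). For (a) it suffices to see that the sets $h\beta_l^{-1}L$, indexed by
the pairs $(h,l)$, are disjoint from $L$ and from each other. The former
holds as $\beta_l\notin L_l$. Suppose that
$h\beta_l^{-1}s=h'\beta_{l'}^{-1}s'$. If $l'<l$, then $\beta_l\in L_l$,
which is impossible. If $l'=l$, then
$\beta_l(h'^{-1}h)\beta_l^{-1}=s's^{-1}$, so $h=h'$.

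For (c) expand $(w*u*c)\cdot y$ as the sum of the terms
$\frac1k(\delta_{b_j}*u_h*\delta_{b_l^{-1}})\cdot y$. Those with $j=l$ and
$h=e$ add up to $y$. Every term has norm at most $|y|/k$ and lives over
$\beta_jh\beta_l^{-1}L$. We divide the remaining triples $(j,h,l)$ into
three families, and check that within each family the equality
\[
\beta_jh\beta_l^{-1}s=\beta_{j'}h'\beta_{l'}^{-1}s'
\]
forces $(j,h,l)=(j',h',l')$. This will prove (c).

\emph{The family $j<l$.} If $l'<l$, then $\beta_l\in L_l$. So by symmetry
$l=l'$. Then $\beta_lg\beta_l^{-1}=s's^{-1}$ for
$g=(\beta_{j'}h')^{-1}\beta_jh\in L_l$, and hence $g=e$. As the sets
$\beta_jL$ are disjoint, $j=j'$ and $h=h'$.

\emph{The family $j>l$.} If $j'<j$, then $\beta_j\in L_j$. So $j=j'$, and
the proof of (a) gives $(h,l)=(h',l')$.

\emph{The family $j=l$, $h\ne e$.} If $l'<l$, then
$\beta_lh\beta_l^{-1}\in L_l$, contrary to \eqref{generic}. So $l=l'$, and
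$\beta_l(h'^{-1}h)\beta_l^{-1}=s's^{-1}$ gives $h=h'$.
\end{proof}

\begin{lem}\label{many}
Let $u$ be a pattern and let $v_1,\dots,v_m\in\cF$ satisfy
$|v_i*u|\le\delta^2$. Let $y_1,\dots,y_p$ belong to one of the modules
$\cF$, $\sK_1$, with $|y_j|\le\delta$. Let $T\in\sK_1$ and $\eps>0$. Then
there exist $y$ in the same module and probability measures
$w_1,\dots,w_p\in\cF$ such that $y$ and $u$ live over disjoint sets and,
for all $i$ and $j$,
\[
|y|\le\delta,\qquad|v_i\cdot y|\le\delta^3,\qquad
|w_j\cdot y-y_j|<\eps,\qquad|w_j*u|<\eps,\qquad|w_j\cdot T|<\eps.
\]
\end{lem}

\begin{proof}
Fix $k\in\bn$ and apply Lemma \ref{one} $p$ times to obtain pairs
$(w_j,c_j)$. At step $j$ take $L$ so large that over it live $u$, $T$,
$y_j$, all $v_i*u$ and, for all $l<j$ and all $i$, the elements $w_l*u$,
$(u*c_l)\cdot y_l$ and $(v_i*u*c_l)\cdot y_l$. Put
$y=\sum_j(u*c_j)\cdot y_j$.

By (a) the summands of $y$ live over sets disjoint from each other and from
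a set over which $u$ lives, so $|y|\le\delta$. In the same way
$|v_i\cdot y|\le\delta^3$. By (b), $|w_j*u|\le1/k$ and
$|w_j\cdot T|\le|T|/k$. Finally,
\[
w_j\cdot y-y_j=\bigl((w_j*u*c_j)\cdot y_j-y_j\bigr)
+\sum_{l<j}w_j\cdot\bigl((u*c_l)\cdot y_l\bigr)
+\sum_{l>j}\bigl((w_j*u)*c_l\bigr)\cdot y_l.
\]
Applying (c), (b) and (a) to the three parts, we bound the norm by
$(p+2)\delta/k$. It remains to take $k$ large.
\end{proof}

The next proof uses this lemma alternately in the two modules. In $\sK_1$
it corrects the error, and in $\cF$ it improves the pattern which will be
needed for the following correction.

\begin{propn}\label{ICC}
If $G$ has a non-trivial discrete ICC quotient, then every $z\in\sZ$ has
the form $[T\ot S]$.
\end{propn}

\begin{proof}
Put $\delta_n=2^{-n-3}$ for $n\ge0$. We may assume that
$\|z\|<\delta_0^2$. At stage $n$ we shall have an operator $T\in\sK_1$, a
pattern $u$ and a finite list of pairs $(G_i,v_i)\in\sB_*\times\cF$ such
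that, with $S=\sum_iG_i\circ\Theta_{v_i}$,
\begin{equation}\label{stage}
\|z-[T\ot S]\|<\delta_n^2,\qquad|v_i*u|\le\delta_n^2,\qquad
\sum_i\|G_i\|\le\sum_{l<n}\delta_l<\tfrac14.
\end{equation}
At stage $0$ take $T=0$, the empty list, and the Dirac measure at $e$ as
the pattern. Suppose that \eqref{stage} holds, write $\delta=\delta_n$, and
let $\eps>0$ be small.

Approximate $z-[T\ot S]$ within $\eps$ by a sum \eqref{sums}, and apply
Lemma \ref{many} with $y_j=E_j$. It gives $y\in\sK_1$ and measures $w_j$.
With $S'=\sum_jF_j\circ\Theta_{w_j}$ we have
\[
[(T+y)\ot(S+S')]-[T\ot S]=
\sum_j[w_j\cdot y\ot F_j]+\sum_j[w_j\cdot T\ot F_j]
+\sum_i[v_i\cdot y\ot G_i].
\]
Replace $T$ by $T+y$ and append the pairs $(F_j,w_j)$ to the list, so that
$S$ is replaced by $S+S'$. Now
$\|z-[T\ot S]\|\le\eps+2\eps\delta+\delta^3/4$. We still have
$|v_i*u|\le\delta^2$ for all members of the list, and the last condition in
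\eqref{stage} holds for $n+1$.

Next apply Lemma \ref{many} to the new list and the new $T$, with
$y_i=-\delta^{-1}v_i*u\in\cF$. It gives $y\in\cF$ and new measures $w_i$.
Then $u+y$ is a pattern, and
\[
(v_i+\delta w_i)*(u+y)=\delta(w_i*y-y_i)+\delta\,w_i*u+v_i*y
\]
has norm $|\cdot|$ at most $2\eps\delta+\delta^3$. Replace $u$ by $u+y$ and
each $v_i$ by $v_i+\delta w_i$. This changes $S$ by at most $\delta/4$ in
norm. It changes $[T\ot S]$ by $\delta\sum_i[w_i\cdot T\ot G_i]$, which has
norm at most $\eps$.

Since $\delta^3\le\delta^2/8$ and $\delta_{n+1}^2=\delta^2/4$, for small
$\eps$ we have obtained \eqref{stage} for $n+1$. In passing from stage $n$
to stage $n+1$, both $T$ and $S$ have moved by at most $2\delta_n$. So they
converge in norm, and their limits have the required property.
\end{proof}

\begin{theorem}\label{factor}
Let $G$ be a non-amenable locally compact group. Then every element of
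$\sZ$ is equal to $[T\ot S]$ for some $T\in\sK$ and $S\in\sB_*$.
\end{theorem}

\begin{proof}
By Proposition \ref{nonIN} we may assume that $G$ has a compact invariant
neighbourhood of $e$. It generates an open normal subgroup $G_0$ in which
all conjugacy classes are relatively compact. Such groups are amenable
\cite{Lep}, so the discrete group $G/G_0$ is not. Its quotient $H$ by the
largest amenable normal subgroup is non-trivial and has no non-trivial
amenable normal subgroups. The elements of $H$ with finite conjugacy
classes form an amenable normal subgroup. Hence $H$ is ICC, and Proposition
\ref{ICC} applies.
\end{proof}

\section{Harmonic operators and the approximation property}

Let $M_{cb}A(G)$ be the space of completely bounded multipliers of the
Fourier algebra $A(G)$. By \cite{BF}, a continuous function $u$ belongs to
$M_{cb}A(G)$ with norm at most $C$ if and only if all finite matrices
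$(u(t_is_j^{-1}))_{i,j}$ have Schur multiplier norm at most $C$. The space
$M_{cb}A(G)$ is the dual of $Q(G)$, the completion of $L^1(G)$ in the norm
$\|f\|_Q=\sup\{|\int fu|:\|u\|_{M_{cb}}\le1\}$. The group $G$ has the
\emph{AP} if the function $1$ is in the weak$^*$ closure of $A(G)$.
Amenable groups have the AP, and the AP passes to group extensions
\cite{HK}.

For $g\in G$ and $\omega\in\sB_*$ define $\Phi_{g,\omega}:\sK\to\sB$ by
\[
\Phi_{g,\omega}(T)=\lambda_g\phi_{T,\omega},\qquad
\text{where }\phi_{T,\omega}(a)=\omega(\theta_a(T)),\quad a\in G.
\]
Since $\phi_{\theta_b(T),\omega}=\theta_b(\phi_{T,\omega})$, these maps
belong to $\sZ^*$. So does the inclusion $I:\sK\to\sB$.

\begin{propn}\label{witness}
If $G$ does not have the AP, then there is $z\in\sZ$ such that
$\la I,z\ra=1$ and $\la\Phi_{g,\omega},z\ra=0$ for all $g\in G$ and
$\omega\in\sB_*$.
\end{propn}

\begin{proof}
Let $m$ be a \emph{right} Haar measure. Fix a compact symmetric
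neighbourhood $\Omega$ of $e$ and a unit vector $\xi\in L^2(G)$ supported
in $\Omega$. The vector $\xi_t=\rho_t^*\xi$ is supported in $\Omega t$. Put
$E_{t,s}=|\xi_t\ra\la\xi_s|\in\sK$ and
$F_{t,s}=\la\xi_t,\,\cdot\,\xi_s\ra\in\sB_*$. As
$E_{ta,sa}=\theta_a^{-1}(E_{t,s})$ and $F_{ta,sa}=F_{t,s}\circ\theta_a$, we
have $[E_{t,s}\ot F_{t,s}]=\zeta(ts^{-1})$ for a bounded continuous
function $\zeta:G\to\sZ$. Define
\[
\wt\zeta(g)=\frac1{m(\Omega)^2}\int_\Omega\int_\Omega
\zeta(xgy^{-1})\,dm(x)\,dm(y),\qquad
u_\Phi(g)=\la\Phi,\wt\zeta(g)\ra\quad(\Phi\in\sZ^*).
\]
With $n=m(\Omega^4)/m(\Omega)$, we claim that
\begin{equation}\label{cb}
\|u_\Phi\|_{M_{cb}}\le n^6\|\Phi\|.
\end{equation}

Let $D\subset G$ be a maximal set for which the sets $\Omega d$, $d\in D$,
are disjoint. The sets $\Omega^2d$ cover $G$. If $t\in\Omega^3d$, then
$\Omega d\subset\Omega^4t$, so each $t\in G$ lies in at most $n$ of the
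sets $\Omega^3d$. Fix finitely many points $t_i,s_j\in G$. Let $D_0$ be the
finite set of those $d\in D$ for which $\Omega^2d$ meets some $\Omega t_i$
or some $\Omega s_j$. Partition $\bigcup_{d\in D_0}\Omega^2d$ into Borel
sets $C_d\subset\Omega^2d$.

Take any points $x_d,y_d\in\Omega^2d$, $d\in D_0$, and consider the matrix
\[
k_{dd'}=\la\Phi,\zeta(x_dy_{d'}^{-1})\ra
=F_{x_d,y_{d'}}\bigl(\Phi(E_{x_d,y_{d'}})\bigr).
\]
As $\xi_{x_d}$ is supported in $\Omega^3d$, the operator
$\ell^2(D_0)\to L^2(G)$ sending the $d$-th basis vector to $\xi_{x_d}$ has
norm at most $\sqrt n$. The same holds for the $y_d$. For scalar matrices
$a$ and $b$, the number $\sum a_{dd'}b_{dd'}k_{dd'}$ is the average, over
independent signs $\eps_d,\eps'_{d'}$, of
\[
\Bigl(\sum\eps_d\eps'_{d'}b_{dd'}F_{x_d,y_{d'}}\Bigr)
\Bigl(\Phi\Bigl(\sum\eps_d\eps'_{d'}a_{dd'}E_{x_d,y_{d'}}\Bigr)\Bigr).
\]
Its modulus is thus at most $n^2\|\Phi\|\,\|a\|\,\|b\|_1$, where
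$\|\cdot\|_1$ is the trace norm. So $(k_{dd'})$ has Schur multiplier norm
at most $n^2\|\Phi\|$.

Now let all the $x_d$ and $y_d$ be independent and uniformly distributed in
$\Omega^2d$ with respect to $m$. Put
$c_t(d,x)=\frac{m(\Omega^2)}{m(\Omega)}1_{\Omega t\cap C_d}(x)$. By right
invariance of $m$,
\[
u_\Phi(t_is_j^{-1})
=\frac1{m(\Omega)^2}\int_{\Omega t_i}\int_{\Omega s_j}
\la\Phi,\zeta(xy^{-1})\ra\,dm(y)\,dm(x)
=\mathbb{E}\sum_{d,d'}c_{t_i}(d,x_d)\,c_{s_j}(d',y_{d'})\,k_{dd'}.
\]
Each $\Omega t$ meets at most $n$ of the sets $C_d$, so
$\sum_dc_t(d,x_d)\le n^2$, and likewise for the $y_d$. Recall that the
Schur multiplier norm of $(k_{dd'})$ is the least value of
$\max\|v_d\|\max\|w_{d'}\|$ over Hilbert space factorisations
$k_{dd'}=\la v_d,w_{d'}\ra$. It follows that the matrix under the
expectation, indexed by $(i,j)$, has Schur multiplier norm at most
$n^6\|\Phi\|$. This proves \eqref{cb}.

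By \eqref{cb}, the map $f\mapsto\int_Gf(g)\wt\zeta(g)\,dg$ extends from
$L^1(G)$ to a bounded map $\Lambda:Q(G)\to\sZ$ with
$\Lambda^*(\Phi)=u_\Phi$. Clearly $u_I=1$. On the other hand
$\la\Phi_{g,\omega},\zeta(h)\ra=\la\xi_h,\lambda_g\phi\,\xi\ra$ for some
$\phi\in L^\infty(G)$, and this vanishes unless $\Omega h$ meets
$g\Omega$. So $u_{\Phi_{g,\omega}}$ is a compactly supported multiplier of
$A(G)$, and therefore belongs to $A(G)$. If $G$ does not have the AP, the
Hahn--Banach theorem gives $\chi\in Q(G)$ which annihilates $A(G)$ and
satisfies $\la1,\chi\ra=1$. Take $z=\Lambda(\chi)$.
\end{proof}

For $S\in\sB_*$ and $g\in G$ let $\sigma_g(S)\in L^1(G)$ be the functional
$\phi\mapsto S(\lambda_g\phi)$ on $L^\infty(G)$. For a discrete group it is
the $g$-th diagonal of the matrix of $S$. The map $g\mapsto\sigma_g(S)$ is
norm continuous and vanishes at infinity, as one sees by approximating $S$
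with sums of vector functionals given by compactly supported vectors. In
particular its range is separable.

\begin{propn}\label{pair}
If $G$ does not have the AP, then there exist $T\in\sK$ and $S\in\sB_*$
such that $S(T)=1$ and $\Theta_{\sigma_g(S)}(T)=0$ for all $g\in G$.
\end{propn}

\begin{proof}
The group $G$ is not amenable, so by Theorem \ref{factor} the element $z$
of Proposition \ref{witness} is equal to some $[T\ot S]$. Then
$S(T)=\la I,z\ra=1$. For $\omega\in\sB_*$ we have
\[
\omega\bigl(\Theta_{\sigma_g(S)}(T)\bigr)
=\int_G\sigma_g(S)(a)\,\phi_{T,\omega}(a)\,da
=S(\lambda_g\phi_{T,\omega})=\la\Phi_{g,\omega},z\ra=0.\qedhere
\]
\end{proof}

We can now prove the characterisation. Let $\Gamma=\bz^2\rtimes\bz$ be the
integer Heisenberg group.

\begin{theorem}\label{main}
Let $G$ be a locally compact group and let $\eps>0$. The following
conditions are equivalent:
\begin{enumerate}
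\item[(i)] $G$ has the AP;
\item[(ii)] $\Ker\Theta(J)=\Bim(J^\perp)$ for every closed left ideal
$J\subset L^1(G)$;
\item[(iii)] $\bigcap_{\mu\in\Sigma}\Fix\Theta_\mu=
\Bim\bigl(\bigcap_{\mu\in\Sigma}\Fix R_\mu\bigr)$ for every countable set
$\Sigma\subset M(G)$ of measures of norm at most $1+\eps$;
\item[(iv)] $\Fix\Theta_\mu=\Bim(\Fix R_\mu)$ for every
$\mu\in M(\Gamma\times G)$ of norm at most $1+\eps$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is the theorem of Crann and Neufang
\cite{CN}. To get (iii) from (ii), take for $J$ the closed span of the
functions $f*(\delta_e-\mu)$ with $f\in L^1(G)$ and $\mu\in\Sigma$. If $G$
has the AP, so does $\Gamma\times G$, and hence (i) also implies (iv).

Assume now that $G$ does not have the AP. We show that (iii) and (iv) both
fail. Take $T$ and $S$ from Proposition \ref{pair}, and let
$(f_n)_{n\ge1}$ be a dense sequence in $\{\sigma_g(S):g\in G\}$. We shall
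use the following observation: if $f$ is integrable, $\phi$ is bounded and
$R_f\phi=0$, then $\int f\phi=0$. Indeed, $R_f\phi$ is continuous and
$\int f\phi$ is its value at the identity.

Let $\Sigma=\{\delta_e+c_nf_n:n\ge1\}$, where $c_n>0$ and
$\sum_nc_n\|f_n\|_1\le\eps$. The operator $T$ is fixed by $\Theta_\mu$ for
all $\mu\in\Sigma$. If $\phi$ is fixed by all $R_\mu$, $\mu\in\Sigma$, then
$\int f_n\phi=0$ for all $n$, and so $S(\lambda_g\phi)=0$ for all $g\in G$.
Thus $S$ annihilates the right-hand side in (iii). As $S(T)=1$, (iii)
fails.

To disprove (iv) we encode all the $f_n$ in one measure. Let $A=\bz^2$ be
the normal subgroup of $\Gamma$, and for $x\in\ell^1(A)$ and
$\chi\in\wh A=\mathbb{T}^2$ put $\wh x(\chi)=\sum_ax(a)\chi(a)$. The action
$\chi^t(a)=\chi(t^{-1}at)$ of $\Gamma$ on $\wh A$ has an infinite orbit. In
such an orbit we can find points $\chi_0$ and $\chi_n=\chi_0^{t_n}$,
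$n\ge1$, which have pairwise disjoint open neighbourhoods $O_n$, $n\ge0$.
Choose $w_n\in\ell^1(A)$ of norm at most one, with $\wh w_n$ compactly
supported in $O_n$, as follows. For $n\ge1$ we require
$\wh w_n(\chi_n)\ne0$. For $n=0$ we require that $\chi_0$ be the only zero
of $\wh w_0$ in some open neighbourhood $O$ of $\chi_0$. Finally choose
$b\in\ell^1(A)$ with $\wh b$ compactly supported in $O$ and
$\wh b(\chi_0)=1$. Define
\[
\nu=w_0\ot\delta_e+\sum_{n\ge1}c_n(w_n*\delta_{t_n})\ot f_n
\in M(\Gamma\times G),
\]
and let $\mathcal{I}$ be the norm closure of $M(\Gamma\times G)*\nu$.

We claim that $b\ot f_n\in\mathcal{I}$ for all $n\ge1$. Multiply $\nu$ on
the left by an element of $\ell^1(A)$ whose transform is supported in $O_n$
and equals $1$ on the support of $\wh w_n$. For $n=0$ this gives
$w_0\ot\delta_e\in\mathcal{I}$, and for $n\ge1$ it gives
$(w_n*\delta_{t_n})\ot f_n\in\mathcal{I}$. So $w_n'\ot f_n\in\mathcal{I}$,
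where
\[
w_n'=\wh w_n(\chi_n)^{-1}\,\delta_{t_n^{-1}}*w_n*\delta_{t_n}\in\ell^1(A),
\qquad\wh{w_n'}(\chi_0)=1.
\]
The transform of $b-b*w_n'$ vanishes at $\chi_0$ and is compactly supported
in $O$. Since points satisfy Ditkin's condition, $b-b*w_n'$ is a norm limit
of elements whose transforms are compactly supported in
$O\setminus\{\chi_0\}$. By Wiener's theorem these belong to $\ell^1(A)*w_0$
(see \cite[Chapter 7]{Rud} for both facts). Hence
$(b-b*w_n')\ot f_n\in\mathcal{I}$, and the claim follows. By density,
$b\ot\sigma_g(S)\in\mathcal{I}$ for all $g\in G$.

Let $\psi\in\ell^\infty(\Gamma)$ be equal to $\chi_0$ on $A$ and to zero
elsewhere, and let $\omega_b=\sum_{a\in A}b(a)\la\delta_a,\,\cdot\,\delta_a\ra$,
a normal functional on $B(\ell^2(\Gamma))$. Put $\wt T=\psi\ot T$ and
$\wt S=\omega_b\ot S$. Then $\wt S(\wt T)=\wh b(\chi_0)S(T)=1$. As
$R_{w_0}\psi=\wh w_0(\chi_0)\psi=0$ and $\Theta_{f_n}(T)=0$, we have
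$\Theta_\nu(\wt T)=0$. Let $\phi\in\Ker R_\nu$ and
$(t,g)\in\Gamma\times G$. If $t\ne e$, then
$\wt S(\lambda_{(t,g)}\phi)=0$ by the form of $\omega_b$. If $t=e$, then
\[
\wt S(\lambda_{(e,g)}\phi)=\int(b\ot\sigma_g(S))\,\phi=0,
\]
because $b\ot\sigma_g(S)\in\mathcal{I}$ gives
$R_{b\ot\sigma_g(S)}\phi=0$. Thus
$\wt T\in\Ker\Theta_\nu\setminus\Bim(\Ker R_\nu)$, and (iv) fails for
$\mu=\delta_e+\eps\nu/\|\nu\|$.
\end{proof}

\begin{cor}\label{SL}
For $G=\SL(3,\bz)$ and for $G=\SL(3,\mathbb{R})$ there is a closed left
ideal $J\subset L^1(G)$ with $\Ker\Theta(J)\ne\Bim(J^\perp)$. For every
$n\ge6$ and $\eps>0$ there is $\mu\in\ell^1(\SL(n,\bz))$ with
$\|\mu\|\le1+\eps$ and $\Fix\Theta_\mu\ne\Bim(\Fix R_\mu)$.
\end{cor}

\begin{proof}
The first two groups do not have the AP, by the theorem of Lafforgue and
de la Salle \cite{LdS}. For the second statement, embed
$G_1=\Gamma\times\SL(3,\bz)$ in $\SL(n,\bz)$ by block diagonal matrices, and
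take $\mu$, $\wt T$, $\wt S$ for $G_1$ from the last proof. Extend $\wt T$
by zero, and compose $\wt S$ with the compression to $\ell^2(G_1)$. Then
$\wt T$ is still fixed by $\Theta_\mu$. If $R_\mu\phi=\phi$, then the
compression of $\lambda_g\phi$ is zero for $g\notin G_1$. For $g\in G_1$ it
equals $\lambda_g(\phi|_{G_1})$, and $\phi|_{G_1}$ is fixed by $R_\mu$. So
$\wt S$ still annihilates $\Bim(\Fix R_\mu)$.
\end{proof}

\begin{remark}
By Theorem \ref{powerbounded} and Corollary \ref{SL}, \eqref{star} holds
for all locally compact (quantum) groups and all measures of norm at most
$C$ if and only if $C\le1$. Two questions are not settled here. The first
is whether the factor $\Gamma$ can be dropped from Theorem \ref{main}(iv),
for instance whether \eqref{star} fails for a single measure on
$\SL(3,\bz)$. Our reduction to one measure depends on $\Gamma$ commuting
with $G$. The second is whether the analogue of Theorem \ref{main}(ii)
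implies the AP for quantum groups, where we have no substitute for Theorem
\ref{factor}.
\end{remark}

\end{document}
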